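\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\fn}{\mathfrak{n}}
\DeclareMathOperator{\Ca}{Ca}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cyc}{cyc}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{On holes in sets of distances of orders in number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the interval theorems for sets of distances, known for maximal orders, for seminormal orders, and for monoids of ideals of quadratic orders, do not extend to all orders. For locally monogenic orders of arbitrary degree with one large inert singular prime, we determine the set of catenary degrees and the unions of sets of lengths of the monoid of invertible ideals. Its set of distances contains $1$ and can have an arbitrarily long hole, whose presence is decided by a condition on the Frobenius automorphism. We also give a quadratic order whose set of distances is $\{1,2,3,5,7\}$.
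\end{abstract}

\maketitle

\section{Introduction}\label{1}

Every finite nonempty set of positive integers whose minimum equals its greatest common divisor is the set of distances of a Dedekind domain (\cite{Ge-Sc}). Rings of algebraic integers are far more rigid. Their sets of distances $\Delta(\cdot)$ and their sets of catenary degrees $\Ca(\cdot)$ are intervals (\cite{Ge-Yu,Ge-Zh19}). It is natural to ask how much of this rigidity is shared by non-maximal orders.

The results obtained so far point in one direction. Geroldinger and Zhong \cite{Ge-Zh16} proved that the set of distances of a seminormal order in a holomorphy ring of a global field is an interval. Brantner, Geroldinger, and Reinhart \cite{Br-Ge-Re} determined $\Delta(\cdot)$, $\Ca(\cdot)$, and the unions of sets of lengths $\mathcal U_k(\cdot)$ for the monoids of ideals of all quadratic orders, and all these sets are intervals. They also found quadratic orders with $\min\Delta(\cO)=2$, which were studied further by Reinhart \cite{Re}. In these orders every distance is even. The orders without any distance, that is, the half-factorial ones, were characterized by Rago \cite{Ra}. To our knowledge, no order was known for which the set of distances, of its elements or of its invertible ideals, contains $1$ and is not an interval.

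In this paper we construct such orders. Let $p$ be a prime, let $F\in\Z[T]$ be monic of degree $n\ge3$ and irreducible modulo $p$, let $\theta$ be a root of $F$, and let $K=\Q(\theta)$. We consider the order
\begin{equation}\label{order}
\cO=\Z[p\theta]+p^{n-1}\cO_K
\end{equation}
and its monoid $\cI^*(\cO)$ of invertible ideals. This order agrees with $\Z[p\theta]$ at $p$ and is maximal at all other primes. We write $\bar\theta\in\F_{p^n}$ for the residue class of $\theta$. A {\it hole} of a finite set $D\subset\Z$ is a maximal nonempty interval of $[\min D,\max D]\setminus D$.

\begin{theorem}\label{theorem 1.1}
For every $n\ge3$ there is a constant $p_0(n)$ such that the following statements hold for all orders \eqref{order} with $p\ge p_0(n)$.
\begin{enumerate}
\item[\textnormal{1.}] We have $\Ca(\cI^*(\cO))=[2,n]$, $1\in\Delta(\cI^*(\cO))$, and
\[
\mathcal U_k(\cI^*(\cO))=\big[\max\{2,\lceil k/(n-1)\rceil\},\,k(n-1)\big]\quad\text{for all }k\ge2.
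\]
\item[\textnormal{2.}] Suppose that $n=\ell^2$ for a prime $\ell\ge41$ and that $p\not\equiv1\bmod n$. Then the following statements are equivalent{\rm\,:}
\begin{enumerate}
\item[\textnormal{(a)}] $\Delta(\cI^*(\cO))$ has an element greater than $n-4\ell/3$.
\item[\textnormal{(b)}] $\Delta(\cI^*(\cO))$ has exactly one element greater than $n-4\ell/3$, namely $n-\ell$.
\item[\textnormal{(c)}] $\bar\theta^{\,p}=\gamma(\bar\theta)$ for some M\"obius transformation $\gamma\in\PGL_2(\F_p)$.
\end{enumerate}
\item[\textnormal{3.}] If $n$ is as in \textnormal{2.} and $p\equiv-1\bmod n$, then $F$ can be chosen so that these conditions hold. In that case $\Delta(\cI^*(\cO))$ has a hole with at least $\lfloor\ell/3\rfloor$ elements.
\end{enumerate}
\end{theorem}

For quadratic orders, the catenary degree of $\cI^*(\cO)$ is at most $5$ and its distances are at most $3$ (\cite[Theorem 1.1]{Br-Ge-Re}). Orders in Dedekind domains with large catenary degree are known (\cite[Remark 5.12]{Ba-Ge-Re}). Theorem~\ref{theorem 1.1} gives exact values in every degree, and it shows that no bound for the distances can grow more slowly than linearly in the degree.

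Our second theorem concerns the factorization of elements. By a {\it holomorphy ring} we mean a ring of $\Sigma$-integers in a number field, where $\Sigma$ is a finite set of primes. The theorem shows that seminormality cannot be dropped from the result of \cite{Ge-Zh16}, even if $1$ is assumed to be a distance.

\begin{theorem}\label{theorem 1.2}
Let $M$ be a positive integer.
\begin{enumerate}
\item[\textnormal{1.}] The quadratic order $\cO=\Z[170\sqrt{170}]$ satisfies
\[
\Delta(\cO)=\{1,2,3,5,7\}\quad\text{and}\quad\Ca(\cO)=\{2,3,4,5,7,9\}.
\]
\item[\textnormal{2.}] There is an order in a holomorphy ring, with trivial Picard group, whose set of distances contains $1$ and has a hole with at least $M$ elements.
\item[\textnormal{3.}] There is an order in a holomorphy ring, with Picard group of order two, whose set of distances contains $1$ and has at least $M$ holes.
\end{enumerate}
\end{theorem}

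These results fall short of a description of all sets of distances of orders. In particular, we do not decide whether $\min\Delta(\cO)\le2$ always holds, whether holes occur for the monoid of all nonzero ideals, or whether $\Delta(\cO)$ can have long holes for an order $\cO\subset\cO_K$.

The proof of Theorem~\ref{theorem 1.1} views the completion of $\cO$ as a plane curve singularity. Factorizations then correspond to members of linear systems of binary forms over $\F_p$, and lengths become numbers of cycles in monodromy groups. The use of monodromy to count factorization types goes back to Cohen \cite{Co} (see also \cite{Ba-Ba-Ro,En}). The isolated distance $n-\ell$ comes from the cyclic covers of the projective line given by R\'edei functions \cite{Red}.

Section~\ref{2} fixes the notation. Section~\ref{3} sets up the correspondence with binary forms. Theorem~\ref{theorem 1.1} is proved in Section~\ref{4} and Theorem~\ref{theorem 1.2} in Section~\ref{5}.

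\section{Preliminaries on the arithmetic of monoids}\label{2}

Our terminology is that of \cite{Ge-HK}. Intervals $[a,b]$ are intervals of integers. Monoids are commutative, cancellative, and atomic, and factorizations are taken up to order and associates. The invariants of a domain are those of its monoid $H$ of nonzero principal ideals.

Let $H$ be a monoid and $a\in H$. The set of lengths of the factorizations of $a$ is denoted by $\sL(a)$. The set of distances $\Delta(H)$ consists of all differences of adjacent elements of the sets $\sL(a)$, and $\mathcal U_k(H)$ is the union of the sets $\sL(a)$ that contain $k$. The distance between two factorizations is the larger of the two lengths that remain after their common atoms have been cancelled. The catenary degree $\mathsf c(a)$ is the least $N\ge0$ such that any two factorizations of $a$ are joined by an {\it $N$-chain}, that is, by a chain of factorizations of $a$ in which neighbours have distance at most $N$. The set of all positive values $\mathsf c(a)$ is denoted by $\Ca(H)$. It does not contain $1$, and $\mathsf c(a)\ge d+2$ whenever $d$ is a distance of $\sL(a)$.

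In a direct product of monoids, the set of lengths of an element is the sumset of the sets of lengths of its components. A free abelian factor therefore has no effect on $\Delta(\cdot)$ or $\Ca(\cdot)$.

Let $\cO$ be an order in a number field. Then $\cI^*(\cO)$ is the direct product of the free abelian monoid on the invertible prime ideals and of the monoids of nonzero principal ideals of the completions at the finitely many non-invertible prime ideals (see \cite[Section 3.7]{Ge-HK}). Each class of $\Pic(\cO)$ contains infinitely many invertible prime ideals (\cite[Corollary 2.11.16]{Ge-HK}).

If $\Sigma$ is a finite set of invertible prime ideals, then $\cO_\Sigma=\bigcap_{\mathfrak p\notin\Sigma}\cO_{\mathfrak p}$ is an order in a holomorphy ring. The monoid $\cI^*(\cO_\Sigma)$ arises from $\cI^*(\cO)$ by deleting the free generators in $\Sigma$, and $\Pic(\cO_\Sigma)$ is the quotient of $\Pic(\cO)$ by their classes.

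\section{Orders and binary forms}\label{3}

Throughout Sections~\ref{3} and~\ref{4}, $\cO$ is the order \eqref{order}, and $p>2n$ is sufficiently large in terms of $n$. The ring $V=\Z_p[\theta]$ is a discrete valuation ring with prime element $p$. Let $\sv$ be its valuation. The completion of $\cO$ at its only non-invertible prime ideal is
\[
R=\Z_p[p\theta]=\bigoplus_{j=0}^{n-1}\Z_p\,p^j\theta^j.
\]
Hence $\cI^*(\cO)$ is the product of a free abelian monoid and the monoid of nonzero principal ideals of $R$.

Let $S=\Z_p[[X]]$, with maximal ideal $\fn=(p,X)$. The map $\pi\colon S\to R$, $X\mapsto p\theta$, is surjective, and its kernel is generated by $f=p^nF(X/p)$. A preimage under $\pi$ is called a {\it lift}. The associated graded ring of $S$ is $\F_p[X,Y]$, where $Y$ is the initial form of $p$. We denote the initial form of $a\in S\setminus\{0\}$ by $a^*$. The form $\Phi=f^*$ is irreducible of degree $n$, and a form $G$ satisfies $G(\bar\theta,1)=0$ if and only if $\Phi\mid G$. We write $\omega(G)$ for the number of pairwise non-proportional irreducible factors of $G$.

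For $z\in R$ with $\sv(z)=N<\infty$, let $\bar z\in\F_{p^n}^\times$ be the residue class of $z/p^N$, and set
\[
\cF(z)=\{G\in\F_p[X,Y]\mid G\text{ is a form of degree $N$ and }G(\bar\theta,1)=\bar z\}.
\]

We need Hensel's Lemma for weighted filtrations. Let $x,y$ generate $\fn$, and give them positive rational weights $w_x,w_y$. The ideals generated by the monomials of weight at least $w$ form a filtration of $S$, whose graded ring is the weighted polynomial ring $\F_p[x,y]$. We denote initial forms for this filtration by $\ini(\cdot)$.

\begin{lemma}\label{hensel}
Let $a\in S\setminus\{0\}$ with $\ini(a)=gh$, where $g$ and $h$ are coprime, nonconstant, and weighted homogeneous. Then $a=bc$ with $\ini(b)=g$ and $\ini(c)=h$.
\end{lemma}

\begin{proof}
The complete intersection $\F_p[x,y]/(g,h)$ vanishes in all degrees above $\deg g+\deg h-w_x-w_y$. Take any $b,c$ with initial forms $g,h$. If $a\ne bc$, then $\ini(a-bc)$ has degree greater than $\deg g+\deg h$. So it equals $g_1h+gh_1$, where $g_1,h_1$ are weighted homogeneous of degrees greater than $\deg g$ and $\deg h$, respectively. Adding elements with initial forms $g_1,h_1$ to $b,c$ raises the weight of $a-bc$. This process converges because $S$ is complete.
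\end{proof}

\begin{proposition}\label{forms}
Let $z\in R$ be a nonzero nonunit and $N=\sv(z)$.
\begin{enumerate}
\item[\textnormal{1.}] We have $p^{n-1}V\subset R$. The set $\cF(z)$ is nonempty, and each of its members is the initial form of a lift of $z$. If $N<n$, then $\cF(z)$ has a single member $z^*$, which is the initial form of every lift. If $N=n$, then $\cF(z)$ is a coset of $\F_p\Phi$.
\item[\textnormal{2.}] If $z$ is an atom, then $N<n$ and $\omega(z^*)=1$. If $N<n$ and $z^*$ is irreducible, then $z$ is an atom.
\item[\textnormal{3.}] If $z=a_1\cdots a_k$ with atoms $a_i$, then $G=a_1^*\cdots a_k^*\in\cF(z)$ and $k\ge\omega(G)$, with equality if $G$ is squarefree.
\item[\textnormal{4.}] If $G\in\cF(z)$ is squarefree and its irreducible factors have degrees $d_1,\ldots,d_k<n$, then $z$ is a product of $k$ atoms of valuations $d_1,\ldots,d_k$.
\end{enumerate}
\end{proposition}

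\begin{proof}
1. For every $i\ge0$ we have $R\cap p^iV=\bigoplus_{j<n}\Z_p\,p^{\max\{i,j\}}\theta^j=\pi(\fn^i)$, and this equals $p^iV$ for $i\ge n-1$. If $a\in S$ has order $i$, then $\pi(a)\in p^iV$ and $\pi(a)/p^i$ has residue class $a^*(\bar\theta,1)$. So $\cF(z)\ne\emptyset$. If $a^*\in\cF(z)$, then $z-\pi(a)\in\pi(\fn^{N+1})$, whence $a^*$ is the initial form of a lift of $z$. Two members of $\cF(z)$ differ by a multiple of $\Phi$, and two lifts differ by a multiple of $f\in\fn^n$. This gives the remaining assertions.

2. If $N\ge n$, then $z/p$ is a nonunit of $R$. If $N<n$ and $\omega(z^*)>1$, then $z$ is reducible by Lemma~\ref{hensel} with equal weights. If $N<n$ and $z=ab$, then $z^*=a^*b^*$, which gives the last assertion.

3. and 4. follow from 1., 2., and Lemma~\ref{hensel}.
\end{proof}

Next we recall the facts on monodromy that we use. Let $G,G'$ be coprime forms of degree $N$ with $2\le N<2n$, and regard $\varphi=G/G'$ as a rational function of $T=X/Y$. Let $A$ and $\Gamma$ be the Galois groups of the normal closures of $\F_p(T)/\F_p(\varphi)$ and of $\overline{\F}_p(T)/\overline{\F}_p(\varphi)$. They act transitively on $N$ letters, and all ramification is tame because $p>N$. Let $C\subset A$ be the coset of the normal subgroup $\Gamma$ that induces the Frobenius automorphism on the constants. It generates $A/\Gamma$. For a permutation $\sigma$, let $\cyc(\sigma)$ be its number of cycles, including fixed points, and set $\ind(\sigma)=N-\cyc(\sigma)$. The function $\ind$ is subadditive and invariant under conjugation, and $\sigma$ moves at most $2\ind(\sigma)$ letters.

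\begin{itemize}
\item[(M1)] If $p$ is sufficiently large in terms of $n$, then for each $\sigma\in C$ there is a $c\in\F_p$ such that $G-cG'$ is squarefree and the degrees of its irreducible factors are the cycle lengths of $\sigma$. This is the Chebotarev density theorem for function fields (\cite{Co}, \cite[Proposition 6.4.8]{Fr-Ja}). The bound depends only on $n$, since the degree and the genus of the normal closure are bounded in terms of $N$.
\item[(M2)] There is a $\sigma\in C$ with $\cyc(\sigma)\ge\omega(G)$. Indeed, the irreducible factors of $G$ correspond to the orbits of a decomposition group over $\varphi=0$, and this group meets $C$.
\item[(M3)] If $\tau_1,\ldots,\tau_r\in\Gamma$ generate inertia groups over the branch points of $\varphi$ in $\mathbb P^1(\overline{\F}_p)$, one for each branch point, then $\sum_i\ind(\tau_i)=2N-2$. This is the Riemann--Hurwitz formula.
\end{itemize}

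The next proof uses the classical fact that Morse functions have symmetric monodromy (see \cite[Section 4.4]{Se}).

\begin{proposition}\label{large}
Let $z\in R$ with $n+1\le N=\sv(z)<\infty$. If $N=d_1+\cdots+d_k$ with all $d_i\in[1,n-1]$, then $z$ is a product of $k$ atoms of valuations $d_1,\ldots,d_k$. In particular, $\sL(z)=[\lceil N/(n-1)\rceil,N]$.
\end{proposition}

\begin{proof}
By Proposition~\ref{forms}, the valuations of the atoms are exactly the numbers in $[1,n-1]$. So it suffices to prove the first assertion. If $N\ge2n$, then dividing $z$ by an atom of valuation $d_k$ gives an element of $R$ of valuation at least $n+1$. By induction we may thus suppose that $N<2n$.

Let $\bar F$ be the reduction of $F$, and choose $g\in\F_p[T]$ with $\deg g<n$ and $g(\bar\theta)=\bar z$. Set
\[
u=g/\bar F+T^{N-n}\quad\text{and}\quad\varphi_a=u-aT\quad\text{for }a\in\F_p\setminus\{1\}.
\]
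Then $\varphi_a$ has degree $N$, and the form defining its fibre over $c\in\F_p$, namely the homogenization of $g+\bar F\cdot(T^{N-n}-aT-c)$, lies in $\cF(z)$. By (M1) and Proposition~\ref{forms}.4, it suffices to find an $a$ for which $\Gamma$ is the symmetric group.

Since $u$ has a simple pole at $\bar\theta$, we have $u''\ne0$. Set $\alpha=u'$ and $\beta=u-Tu'$. Then $\overline{\F}_p(T)$ is separable over $\overline{\F}_p(\alpha)$, and $T=-d\beta/d\alpha\in\overline{\F}_p(\alpha,\beta)$. Hence $(\alpha,\beta)$ maps the line birationally onto a plane curve of degree at most $3n$. The number of singular points of this curve and the number of zeros of $u''$ are bounded in terms of $n$. So we can choose $a\ne1$ that is neither the first coordinate of a singular point nor the value of $\alpha$ at a zero of $u''$.

The critical points of $\varphi_a$ with finite critical value are the solutions of $\alpha(t)=a$, and the critical value at $t$ is $\beta(t)$. By the choice of $a$, these points have ramification index two and distinct critical values. Thus all inertia groups over finite branch points are generated by transpositions. They generate $\Gamma$, because the affine line has no nontrivial connected \'etale cover that is tame at infinity. A transitive group generated by transpositions is the symmetric group.
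\end{proof}

An atom of valuation one will be called {\it linear}. The {\it direction} of a linear atom $a$ is the form $a^*$, taken up to scalars. The following lemma shows that a frequently repeated direction forces a shorter factorization.

\begin{lemma}\label{shorten}
Let $z$ be a product of $j<n$ linear atoms, of which at least $n-j+4$ have the same direction. Then $\min\sL(z)<j$.
\end{lemma}

\begin{proof}
Let $\mu$ be the number of atoms having this direction. After setting one of them aside if necessary, we may suppose that $\mu$ is even and that $h=\mu-2\ge n-j$. Choose generators $x,y$ of $\fn$ such that $x^*$ is the repeated direction, and give them the weights
\[
w_x=1+h/\mu\quad\text{and}\quad w_y=1.
\]
Then $1<w_x<2$. Hence the weighted initial form of an element of order one is a multiple of $x$ if its direction is $x^*$, and a multiple of $y$ otherwise. So $z$ has a lift $\tilde z$ with $\ini(\tilde z)=\kappa x^\mu y^{j-\mu}$, where $\kappa\in\F_p^\times$. This form has weight $j+h$.

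Since $x^*\nmid\Phi$, the form $\ini(f)$ is a nonzero multiple of $y^n$. For a suitable integer $c$, the lift $\tilde z+cfy^{h+j-n}$ of $z$ therefore has the initial form
\[
\kappa y^{j-\mu}\big(x^{\mu/2}-y^{(\mu+h)/2}\big)\big(x^{\mu/2}+y^{(\mu+h)/2}\big).
\]
By Lemma~\ref{hensel}, this lift has a divisor $b$ with $\ini(b)=x^{\mu/2}-y^{(\mu+h)/2}$.

Assume that $\sL(z)=\{j\}$. Then every atom dividing $z$ is linear, whence $b$ is congruent modulo $f$ to a product of elements of order one. The weight of $b$ is $(\mu+h)/2<n$, while $f$ has weight $n$. So $\ini(b)$ is the initial form of that product, which is a monomial. This is a contradiction.
\end{proof}

\section{Sets of distances and sets of catenary degrees}\label{4}

We first determine the catenary degrees of $R$, and then its large distances.

\begin{proposition}\label{catenary}
We have $\Ca(R)=[2,n]$.
\end{proposition}

\begin{proof}
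We show that $\mathsf c(z)\le n$ by induction on $N=\sv(z)$. This is clear for $N\le n$.

\smallskip
CASE 1: $N=n+1$. By Proposition~\ref{large}, there is a factorization $z=abb'$ in which $a$ is linear. Every factorization of length at most $n$ has distance at most $n$ from it. In a factorization of length $n+1$, the product of any $n$ atoms is divisible by $a$. So one step of distance at most $n$ leads to a factorization containing $a$, and this one has distance at most $n$ from $abb'$.

\smallskip
CASE 2: $N\ge n+2$. In a given factorization, choose a minimal subproduct $w$ with $\sv(w)\ge n$. It has at most $n$ atoms, it is divisible by the atom $p$, and $\sv(w)\le2n-2$. If $\sv(w)\le n+1$, then $\mathsf c(w)\le n$. Otherwise $w/p$ is a product of two atoms by Proposition~\ref{large}. In either case an $n$-chain leads to a factorization of $z$ containing $p$. Any two such factorizations are joined by an $n$-chain, by the induction hypothesis for $z/p$.

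\smallskip
Now let $N\in[2,n]$, and let $z=a_1\cdots a_N$ with linear atoms of distinct directions. Then $\mathsf c(z)\le N$, and we prove equality. By Proposition~\ref{forms}, a step of distance less than $N$ replaces some $j<N$ of these atoms by linear atoms with the same directions. If $N=n$, then $z$ is divisible by a linear atom of any further direction, and so $\mathsf c(z)=n$.

Let $N<n$ and $r=n-N+2\le n$. Denote lifts of atoms by the same letters. The ideal $(a_i)+\fn^r$ of $S$ depends only on the associate class of the atom $a_i$ in $R$. Consider a step that replaces $a_1,\ldots,a_j$ by $a_1',\ldots,a_j'$, numbered according to their directions. We may assume that $a_1'\cdots a_j'\equiv a_1\cdots a_j\bmod f$. In the discrete valuation ring $S/(a_i)$, the element $f$ has valuation exactly $n$, and each $a_k'$ with $k\ne i$ has valuation one. Hence $a_i'$ has valuation at least $n-j+1\ge r$. Thus the ideals $(a_i)+\fn^r$ stay fixed along every $(N-1)$-chain.

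On the other hand, Lemma~\ref{hensel} gives $a_1\cdots a_N+f=a_1''\cdots a_N''$, where $a_i''$ has the direction of $a_i$. In $S/(a_i)$ the element $a_i''$ has valuation exactly $n-N+1<r$. So this factorization of $z$ cannot be reached, and $\mathsf c(z)=N$.
\end{proof}

For the next two results, suppose that $n=\ell^2$ with a prime $\ell\ge41$ and that $p\not\equiv1\bmod n$. We call $z\in R$ {\it cyclic} if $\sv(z)=n$ and $\F_p(T)/\F_p(G/\Phi)$ is a cyclic Galois extension for $G\in\cF(z)$. This does not depend on the choice of $G$.

\begin{lemma}\label{cyclic}
If $z$ is cyclic, then $\sL(z)=\{\ell,n\}$. Cyclic elements exist if and only if $\bar\theta^{\,p}=\gamma(\bar\theta)$ for some $\gamma\in\PGL_2(\F_p)$.
\end{lemma}

\begin{proof}
Let $z$ be cyclic, and let $\gamma\in\PGL_2(\F_p)$ generate the Galois group of $\varphi=G/\Phi$. The map $\varphi$ is ramified only at the two fixed points of $\gamma$, and there it is totally ramified. These points are not rational, since otherwise the multiplier of $\gamma$ would be an element of order $n$ in $\F_p^\times$. Hence no branch point is rational, and all members of $\cF(z)$ are squarefree. As the extension is Galois, each member has $1$, $\ell$, or $n$ irreducible factors, and by (M1) all three cases occur. Since $z$ is not an atom, Proposition~\ref{forms} gives $\sL(z)=\{\ell,n\}$. Moreover, the Galois group permutes the poles of $\varphi$ transitively. So $\bar\theta^{\,p}$ is the image of $\bar\theta$ under a power of $\gamma$.

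Conversely, let $\bar\theta^{\,p}=\gamma(\bar\theta)$. Then $\gamma^i(\bar\theta)=\bar\theta^{\,p^i}$ for all $i\ge0$. A nontrivial element of $\PGL_2(\F_p)$ fixes no point of degree $n\ge3$, so $\gamma$ has order $n$. Let $\varphi$ generate its fixed field. It is constant on the $n$ conjugates of $\bar\theta$, so its value there is rational, and we may suppose that this value is $\infty$. Then $\varphi=G/\Phi$ for a form $G$ of degree $n$ prime to $\Phi$. Every $z\in p^nV^\times\subset R$ with $\bar z=G(\bar\theta,1)$ is cyclic.
\end{proof}

\begin{proposition}\label{window}
Let $z\in R\setminus\{0\}$. If $\sL(z)$ has a distance greater than $n-4\ell/3$, then $z$ is cyclic.
\end{proposition}

\begin{proof}
Let $k<k'$ be adjacent elements of $\sL(z)$ with $k'-k>n-4\ell/3$. Then $k\ge2$, and $k'\le\sv(z)\le n$ by Proposition~\ref{large}. Setting $e=n-k'\ge0$, we have
\begin{equation}\label{small}
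e+k<4\ell/3.
\end{equation}
Fix a factorization of length $k'$. Let $s$ be the number of its linear atoms, $m$ the number of their directions, and $\mu$ the largest number of them sharing one direction. From $s+2(k'-s)\le n$ we get
\begin{equation}\label{linear}
\mu m\ge s\ge n-2e.
\end{equation}

\smallskip
CLAIM 1: $\mu\le2e+4$.

Assume the contrary, and set $t=\min\{\mu-4,3\ell\}$, $m'=\min\{m,2\ell\}$, and $j=n-t$. Then $t\ge2e+1$, and therefore
\[
(t+4)+(m'-1)\le5\ell+3\le n-3\ell\le j\le s.
\]
So we can select $j<n$ of the linear atoms in such a way that at least $t+4$ of them share a direction and at least $m'$ directions occur. By Lemma~\ref{shorten} and Proposition~\ref{forms}.3, their product has a factorization of some length $j'$ with $m'\le j'<j$.

Then $k'-j+j'$ is a length of $z$ below $k'$, and so it is at most $k$. This yields $t+m'\le e+k<4\ell/3$. It follows that $t=\mu-4$ and $m'=m$, whence
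\[
\mu m<(2\ell/3+2)^2<\ell^2-8\ell/3<n-2e.
\]
This contradicts \eqref{linear} and proves Claim 1.

\smallskip
CLAIM 2: $m>k$ and $\sv(z)=n$.

By Claim 1 and \eqref{linear}, and since $\ell\ge41$,
\[
e+m\ge e+\frac{n-2e}{2e+4}=(e+2)+\frac{n+4}{2(e+2)}-3>\sqrt2\,\ell-3>\frac{4\ell}3.
\]
Thus $m>k$ by \eqref{small}. If $\sv(z)<n$, then every length of $z$ is at least $\omega(z^*)\ge m$, a contradiction. This proves Claim 2.

\smallskip
Let $G\in\cF(z)$ be the form attached to our factorization by Proposition~\ref{forms}.3, and consider $\varphi=G/\Phi$ with its groups $A$, $\Gamma$ and its coset $C$. By (M1) and Proposition~\ref{forms}.4, we have $\cyc(\sigma)\in\{1\}\cup\sL(z)$ for all $\sigma\in C$. Consequently,
\begin{equation}\label{dichotomy}
\ind(\sigma)\le e\quad\text{or}\quad\ind(\sigma)\ge n-k\qquad\text{for all }\sigma\in C.
\end{equation}
By (M2), there is a $\sigma_0\in C$ with $\cyc(\sigma_0)\ge\omega(G)\ge m>k$. Hence $\ind(\sigma_0)\le e$.

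\smallskip
CLAIM 3: $\varphi$ has at most two branch points.

Otherwise (M3) provides a nontrivial $\tau\in\Gamma$ with $\ind(\tau)<2n/3$. If $\sigma\in C$ satisfies $\ind(\sigma)\le e$ and $\tau'$ is conjugate to $\tau$ in $\Gamma$, then $\ind(\sigma\tau')<e+2n/3<n-k$. So $\ind(\sigma\tau')\le e$ by \eqref{dichotomy}. Let $\Lambda$ be the normal closure of $\tau$ in $\Gamma$. By repeating this step we see that every element of $\sigma_0\Lambda$ has index at most $e$, and hence fixes at least $n-2e>n/2$ letters.

However, $\Lambda$ is a nontrivial normal subgroup of a transitive group, so each of its orbits has at least two letters. A given letter is therefore fixed by at most half of the elements of $\sigma_0\Lambda$. The average number of fixed letters on this coset is thus at most $n/2$. This contradiction proves Claim 3.

\smallskip
By (M3), $\varphi$ has exactly two branch points, and both are totally ramified. After changes of coordinates over $\overline{\F}_p$ it becomes $T\mapsto T^n$. So $\Gamma$ is cyclic and acts regularly, and we may identify the letters with $\Z/n\Z$. Since $\sigma_0$ normalizes $\Gamma$, it is an affine map of $\Z/n\Z$, and its number of fixed points is zero or a divisor of $n$. This number exceeds $n/2$, whence $\sigma_0=1$. Therefore $A=\Gamma$, and $z$ is cyclic.
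\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem 1.1}]
The sets $\Delta(\cdot)$ and $\Ca(\cdot)$ of $\cI^*(\cO)$ are those of $R$.

1. The catenary degrees are given by Proposition~\ref{catenary}, and $1$ is a distance by Proposition~\ref{large}. The atoms of $R$ have valuations in $[1,n-1]$. So if $k$ and $r$ are lengths of the same invertible ideal, then $r\le k(n-1)$ and $k\le r(n-1)$. Conversely, for $k\ge2$, Proposition~\ref{large} gives $\sL(p^{k(n-1)})=[k,k(n-1)]$ in $R$. Since $r\in\mathcal U_k$ if and only if $k\in\mathcal U_r$, the formula for the unions follows.

2. This follows from Lemma~\ref{cyclic} and Proposition~\ref{window}.

3. The group $\PGL_2(\F_p)$ has a cyclic subgroup of order $p+1$, and hence an element $\gamma$ of order $n$. Apply (M1) to a generator $\varphi$ of its fixed field and to an $n$-cycle in its Galois group. We obtain a fibre consisting of a single closed point of degree $n$. Any geometric point $\bar\theta$ of this fibre satisfies $\bar\theta^{\,p}=\gamma^i(\bar\theta)$ for some $i$. Take for $F$ any monic lift of its minimal polynomial. By 2., none of the integers $n-\ell-i$ with $1\le i<\ell/3$ is a distance, whereas $1$ and $n-\ell$ are distances.
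\end{proof}

\section{Orders with small Picard group}\label{5}

Let $r$ be a prime, and let $W$ be the valuation ring of a ramified quadratic extension of $\Q_r$. The nonzero nonunits of $\Z_r+rW$ are exactly the elements of $W$ of finite normalized valuation at least two. Hence its atoms are the elements of valuation two or three, and every way of writing the valuation of an element as a sum of twos and threes comes from a factorization. We use this in both proofs below.

\begin{proof}[Proof of Theorem~\ref{theorem 1.2}.1]
We begin with the Picard group. Let $K=\Q(\sqrt{170})$, and let $e_1,e_2,e_3$ be the classes of the ramified primes over $2,5,17$. They have order at most two, and their sum is zero. None of them is zero, because $\pm2$ and $\pm17$ are nonsquares modulo $5$, and $\pm5$ are nonsquares modulo $17$. The Minkowski bound is below $14$, the prime $3$ is inert, and the elements $10+\sqrt{170}$, $15+\sqrt{170}$, $12+\sqrt{170}$ have norms $-70$, $55$, $-26$. Hence $\Pic(\cO_K)=\{0,e_1,e_2,e_3\}$.

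The fundamental unit is $13+\sqrt{170}$, and the coefficient of $\sqrt{170}$ in its $k$th power is congruent to $k\cdot13^{k-1}$ modulo $170$. So $(\cO_K^\times:\cO^\times)=170$. By the class number formula for orders (\cite[Equation (4.1)]{Br-Ge-Re}), the natural epimorphism $\Pic(\cO)\to\Pic(\cO_K)$ is an isomorphism.

The three singular completions of $\cO$ are rings $\Z_r+rW$ as above. For $i\in[1,3]$, we write $a_i$ and $u_i$ for any atom of $\cI^*(\cO)$ of valuation two, respectively three, at the $i$th singular prime. Their classes are $0$ and $e_i$. We write $q_i$ for any invertible prime ideal in the class $e_i$. A product of two atoms at the $i$th singular prime is properly divisible by some $a_i$. Therefore the atoms of the monoid of principal ideals are
\begin{itemize}
\item the principal prime ideals and the ideals $a_i$,
\item the {\it pairs} $q_iq_i'$ and $q_iu_i$,
\item the {\it triples} $w_1w_2w_3$, where each $w_i$ is a $q_i$ or a $u_i$.
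\end{itemize}

Let $I$ be a nonzero principal ideal. Let $n_i$ be the number of its invertible prime factors in $e_i$, and let $j_i$ be its valuation at the $i$th singular prime. A factorization has {\it type} $(t,b_1,b_2,b_3)$ if it contains $t$ triples and uses $b_i$ factors $u_i$ in total. The list of atoms shows that the possible types are the tuples of nonnegative integers with
\begin{equation}\label{types}
|b_i-t|\le n_i,\qquad3b_i\le j_i,\qquad b_i\equiv j_i\equiv t+n_i\bmod2\qquad(i\in[1,3]).
\end{equation}
Counting atoms, we find that the length of a factorization of this type is
\[
\kappa-t/2-b_1-b_2-b_3,
\]
where $\kappa$ depends only on $I$.

\smallskip
{\it The distances.} The possible values of $t$ form an arithmetical progression with difference $2$. For fixed $t$, so do the values of $t/2+b_1+b_2+b_3$. Let $\alpha_t$ and $\beta_t$ be the least and the greatest of them. Both increase with $t$. Hence every distance $d\ge3$ of $\sL(I)$ has the form $\alpha_{t+2}-\beta_t$.

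This difference is $1$ plus the sum, over $i\in[1,3]$, of the least value of $b_i$ for $t+2$ minus the greatest value of $b_i$ for $t$. By \eqref{types}, the $i$th term is $2$ if $n_i=0$, and it is even and nonpositive otherwise. So $d$ is odd and at most $7$. Thus $\Delta(\cO)\subset\{1,2,3,5,7\}$.

For $\nu\in[0,3]$, take $(n_i,j_i)=(0,6)$ for $\nu$ of the indices and $(n_i,j_i)=(2,0)$ for the others, with no principal prime factors. Then $\sL(I)=\{2,3+2\nu\}$. If $(n_1,j_1)=(2,6)$ and there are no further factors, then $\sL(I)=\{2,4\}$. Hence $\Delta(\cO)=\{1,2,3,5,7\}$.

\smallskip
{\it The catenary degrees.} The five ideals just given have catenary degrees $3,5,7,9$, and $4$. A product of four distinct primes in $e_1$ has catenary degree $2$. It remains to show that $\mathsf c(I)\le9$ and $\mathsf c(I)\notin\{6,8\}$ for every $I$. Let $\nu$ be the number of indices with $n_i=0$.

Factorizations of the same type are joined by a $2$-chain. Indeed, by exchanging a $q_i$ in a triple with a $u_i$ in a pair, we may place as many $u_i$ as possible in triples. Further exchanges between two atoms then give both factorizations the same shape and the same primes in the same positions. Corresponding factors $a_i$ or $u_i$ now differ by units of $W$, and such units can be moved between two factors at a time.

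Suppose that $b_i$ can be lowered by $2$ with the other entries fixed. Then $b_i\ge2$, and there is a pair in the class $e_i$. After an exchange we may assume that this pair is $q_iu_i$. If $u_i'w$ is another atom containing a factor of valuation three at the same prime, we replace these two atoms by $q_iw$ and three atoms $a_i$. This step has distance at most $4$. So factorizations with the same $t$ are joined by a $4$-chain.

Suppose that $t$ and $t+2$ are both possible, and take a factorization with $t+2$ triples and minimal $b_1,b_2,b_3$. If $n_i>0$, then $b_i\le t+1$, so some triple contains a $q_i$. After exchanges, two of the triples together contain a $q_i$ for each such $i$. We replace these two triples by one pair for each $i$ with $n_i>0$, and by three atoms $a_i$ for each $i$ with $n_i=0$. This step has distance at most $3+2\nu$.

Therefore $\mathsf c(I)\le4$ if only one $t$ is possible, and $\mathsf c(I)\le\max\{4,3+2\nu\}$ in general. Finally, let $\nu\ge2$, and suppose that more than one $t$ is possible. A step that lowers $t$ introduces at least three atoms $a_i$ for each $i$ with $n_i=0$, since $b_i=t$ for these $i$. If $\nu=2$, it introduces at least one more atom, to account for the remaining factor of a removed triple. Thus $\mathsf c(I)=3+2\nu\in\{7,9\}$.
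\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem 1.2}.2 and~\ref{theorem 1.2}.3]
Choose a prime $\ell\ge\max\{41,6M\}$ and set $n=\ell^2$. Choose a prime $p\ge p_0(n)$ with $p\equiv-1\bmod n$ and $p\equiv1\bmod60$. Let $F$ be as in Theorem~\ref{theorem 1.1}.3. Since only its reduction modulo $p$ matters, we may suppose that $F$ has a simple root modulo $3$. Let $K$, $\cO$, and $R$ be as before.

2. Let $\Sigma$ be a finite set of invertible prime ideals whose classes generate $\Pic(\cO)$. Then $\Pic(\cO_\Sigma)$ is trivial, and so $\Delta(\cO_\Sigma)=\Delta(\cI^*(\cO_\Sigma))=\Delta(\cI^*(\cO))$. The assertion follows from Theorem~\ref{theorem 1.1}.

3. Let $K'=K(\sqrt{15})$. It has a prime $\mathfrak P$ over $p$ whose completion is the quotient field of $R$. It also has a prime $\mathfrak Q$ over $3$ with completion $\Q_3(\sqrt{15})$, whose valuation ring we call $W$. Let $\cO'$ be the order consisting of all integers of $K'$ that lie in $R$ at $\mathfrak P$ and in $\Z_3+3W$ at $\mathfrak Q$.

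The extension $\Q(\sqrt3,\sqrt5)/\Q(\sqrt{15})$ is unramified at all places, and hence so is $K'(\sqrt5)/K'$. In this extension $\mathfrak P$ splits and $\mathfrak Q$ is inert. The Artin map therefore gives an epimorphism
\[
\chi\colon\Pic(\cO')\to\Pic(\cO_{K'})\to\Z/2\Z.
\]
It vanishes on the invertible ideals supported at $\mathfrak P$, and on those supported at $\mathfrak Q$ it is the parity of the valuation. Choose $\Sigma$ so that its classes generate the kernel of $\chi$. Then $\Pic(\cO'_\Sigma)$ has order two. The monoid of nonzero principal ideals of $\cO'_\Sigma$ is the direct product of that of $R$ and the monoid $B$ of principal ideals prime to $\mathfrak P$.

In the notation of the previous proof, the atoms of $B$ are the principal primes and the ideals $a$, $qq'$, and $qu$. Consider an element of $B$ with $n_0$ principal prime factors, $n_1$ non-principal invertible prime factors, and valuation $j$ at $\mathfrak Q$. Its lengths are the numbers
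\[
n_0+(n_1+j)/2-b,\quad\text{where }0\le b\le\min\{n_1,j/3\}\text{ and }b\equiv j\bmod2.
\]
So the sets of lengths of $B$ are arithmetical progressions with difference $2$, and every positive number of terms occurs.

The distances of a sumset do not exceed the largest distance of the summands. By Proposition~\ref{window} and Lemma~\ref{cyclic}, distances of $\cO'_\Sigma$ greater than $n-4\ell/3$ thus arise only from shifts of the sets $\{\ell,n\}+\{0,2,\ldots,2i\}$ with $i\ge0$. These distances are exactly the numbers $n-\ell-2i$ with $0\le2i<\ell/3$. Consequently $\Delta(\cO'_\Sigma)$ has at least $\lfloor\ell/6\rfloor\ge M$ holes. It contains $1$, because $1\in\Delta(R)$.
\end{proof}

\end{document}
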